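\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ins}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Monge--Amp\`ere equations with reducible characteristics]{Monge--Amp\`ere Equations of Arbitrary Order and Dimension with Reducible Characteristics}
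\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manno and Moreno proved that a third-order PDE in two independent variables is of Goursat type exactly when its characteristic cone has a two-dimensional linear component. We extend this criterion to every order and every number of independent variables, and we show that for Monge--Amp\`ere equations linearity need not be assumed. Apart from the components coming from constant factors of the symbol, the complex characteristic cone of a non-linear Monge--Amp\`ere equation has at most two components, counted with multiplicity. It has two exactly when the equation is determinantal. We also classify the equations for which the non-constant part of the symbol is only pointwise reducible. Besides the determinantal and the essentially two-dimensional ones there is one exceptional model, given by the Aronhold invariant. Finally, we find all the distributions which define a given Goursat-type equation and relate them to its intermediate integrals.
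\end{abstract}

\maketitle

\section{Introduction}

The characteristic lines of a classical hyperbolic Monge--Amp\`ere equation (MAE) fill two planes in each contact hyperplane, and either plane determines the equation. Goursat \cite{Gou} singled out the second-order equations $\det(u_{ij}-b_{ij})=0$ in $n$ variables. Alekseevsky, Alonso Blanco, Manno and Pugliese \cite{AAMP} showed that these behave in the same way, characterised them by their characteristics, and proved that each comes from just one pair $D$, $D^\perp$ of distributions. The cones attached to second-order MAEs in three variables were studied in \cite{GMMS}.

Higher-order MAEs were introduced by Boillat \cite{Boi}; see also \cite{AF,Fer}. For order three and two independent variables, Manno and Moreno proved that a PDE is of Goursat type if and only if its characteristic cone has a component which is a projective plane \cite[Theorem~3.4]{MM}, and they studied the remaining components \cite[Theorem~3.5]{MM}. To our knowledge, such criteria have been available only in the settings of \cite{AAMP} and \cite{MM}.

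Here the order $k$ and the number $n$ of independent variables are arbitrary. The criterion by linearity extends quite directly. The main point of the paper is that, for MAEs, linearity is a consequence of reducibility. This leads to a complete list of the ways in which the symbol of a MAE can factor.

\subsection*{The main idea: following the symbol along rank-one lines}
A MAE contains the rank-one line determined by each of its characteristics, and along this line the symbol moves in a linear pencil. Suppose that the symbol is a product of distinct irreducible factors. Join two factors by an edge if one moves along the rank-one lines of the other. The symmetry of the third derivatives of the equation forces this graph to be complete multipartite. If it has two parts, the equation is doubly ruled by affine spaces, and this makes it determinantal. If it has more, Bertini's theorem confines all the factors to a fixed pencil, unless the graph is a triangle. The triangle leads to the Aronhold invariant.

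Multiple factors need a different argument. For them we adapt the method of Rayleigh differences, developed for multiaffine polynomials by Kummer, Plaumann and Vinzant \cite{KPV} and by Al Ahmadieh and Vinzant \cite{AV1,AV2}.

\subsection*{Structure of the paper}
Section~\ref{secPrel} contains the definitions and Section~\ref{secMain} the statements, with examples. The tools are prepared in Sections~\ref{secVert} and~\ref{secInter}, and the theorems are proved in Section~\ref{secProof}. Section~\ref{secInt} deals with intermediate integrals.

\subsection*{Notation and conventions}
We take $n,k\geq2$ and $\K=\R$ or $\C$. Smooth means $C^\infty$ or holomorphic, accordingly. Put $V=\K^n$, let $S_d=S^dV$ be the space of forms of degree $d$ on $V^*$, and let $N_d=\dim S_d$. For $\xi\in V^*$, evaluation at $\xi$ is denoted by $\xi^d\in S_d^*$. These vectors span $S_d^*$. We write $\partial_\xi$ for the derivative of a function on $S_k^*$ in the direction $\xi^k$.

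For $a\in S_d$ and $p\in S_k^*$, define $a\ins p\in S_{k-d}^*$ by $\langle a\ins p,b\rangle=\langle p,ab\rangle$. If $a\neq0$, the map $p\mapsto a\ins p$ is surjective, with kernel
\[
K_a:=\Ann(aS_{k-d}).
\]
If $\K=\C$ and $a$ is square-free, the Nullstellensatz gives
\begin{equation}\label{eqNull}
K_a=\langle \xi^k\mid \xi\in Z\rangle\qquad\text{for every dense subset $Z$ of $\{a=0\}$.}
\end{equation}

\section{Preliminaries on jets, characteristics and Monge--Amp\`ere equations}\label{secPrel}

\subsection{PDEs and their characteristics}
A scalar PDE of order $k$ is a hypersurface $\mathcal E\subset J^k(n,1)$. We work over a fixed point of $J^{k-1}(n,1)$ and call the fibre $E$ of $\mathcal E$ \emph{the equation}. Dependence on the base point is discussed in Section~\ref{secSmooth}.

In jet coordinates the fibre of $J^k\to J^{k-1}$ is $S_k^*$, and the Cartan plane of $J^{k-1}$ is $\Ca=V\oplus S_{k-1}^*$. A point $p\in S_k^*$ corresponds to the integral element $L_p=\{(v,v\ins p)\mid v\in V\}$. The \emph{symbol} of $E=\{F=0\}$ is
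\[
\sigma_p:=d_pF\in S_k,\qquad \sigma_p(\xi)=\partial_\xi F(p).
\]
We put $E^\reg=\{p\in E\mid\sigma_p\neq0\}$, so that $T_pE=K_{\sigma_p}$ on $E^\reg$.

A covector $\xi\neq0$ determines the hyperplane $H_{p,\xi}=\{(v,v\ins p)\mid\xi(v)=0\}$ of $L_p$. The integral elements containing it form the \emph{rank-one line} $p+\K\xi^k$. The \emph{characteristic cone} of $E$ is
\[
\V^E:=\{H_{p,\xi}\mid p\in E^\reg,\ \sigma_p(\xi)=0\}.
\]
For $n=2$ this is the subset of $\P\Ca$ studied in \cite{MM}.

\begin{Definition}
The equation $E=\{F=0\}$ is a \emph{MAE} if $F$ is a non-constant polynomial with $\partial_\xi^2F=0$ for all $\xi$, that is,
\begin{equation}\label{eqMA}
F(p+t\xi^k)=F(p)+t\sigma_p(\xi).
\end{equation}
It is \emph{non-linear} if $\deg F\geq2$. Its \emph{fixed factor} is the greatest common divisor $g$ of the forms $\sigma_p$, $p\in E$.
\end{Definition}

This is the rank-one affinity condition of the calculus of variations \cite{BCO}. Adding $t\xi^k$ to $p$ changes the map $a\mapsto a\ins p$ by a map of rank at most one, so every linear combination of its minors satisfies \eqref{eqMA}. Hence the class contains the equations $\omega|_{L_p}=0$ given by $n$-forms $\omega$ on $J^{k-1}$, which are the MAEs of \cite{AAMP,MM}. It also contains Boillat's combinations of Hankel minors.

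By \eqref{eqMA}, every integral element containing a member of $\V^E$ belongs to $E$. If $k$ is odd or $\K=\C$, every point of $E^\reg$ arises in this way. So the recoverability theorem \cite[Theorem~3.3]{MM} persists in these cases.

\subsection{The pairing $\Omega$ and determinantal equations}
Let $k=d+e$ with $d,e\geq1$. Put
\[
C_d=S_d\oplus S_e^*,\qquad L^d_p=\{(a,a\ins p)\mid a\in S_d\}\subset C_d,
\]
so that $C_1=\Ca$ and $L^1_p=L_p$. The pairing
\[
\Omega\colon C_d\times C_e\to\K,\qquad \Omega\big((a,\alpha),(b,\beta)\big)=\langle\beta,a\rangle-\langle\alpha,b\rangle,
\]
is perfect, and $(L_p^d)^\perp=L_p^e$. For $k=2$ it is the symplectic form of the contact hyperplane.

Let $D\subset C_d$ be a subspace of dimension $N_e$, other than $S_e^*$. Let $A\subset S_d$ be its projection, $D^v=D\cap S_e^*$ its vertical part, and $B=\Ann D^v\subset S_e$. Then $A$ and $B$ have the same dimension $r\geq1$, and there is a unique bilinear form $c$ on $A\times B$ with
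\[
D=\{(a,\alpha)\mid a\in A,\ \alpha|_B=c(a,\cdot)\},\qquad
D^\perp=\{(b,\beta)\mid b\in B,\ \beta|_A=c(\cdot,b)\}.
\]
Every such triple $(A,B,c)$ occurs. In bases $a_\mu$ of $A$ and $b_\nu$ of $B$, the set
\[
E_D:=\{p\mid L^d_p\cap D\neq0\}=E_{D^\perp}
\]
is the zero locus of
\begin{equation}\label{eqDet}
F_D(p)=\det\big(\langle p,a_\mu b_\nu\rangle-c(a_\mu,b_\nu)\big)_{\mu,\nu=1}^r.
\end{equation}

\begin{Definition}
The equations $E_D$ are called \emph{determinantal}. Those with $d=1$, that is, with $D\subset\Ca$ of codimension $n$, are of \emph{Goursat type}.
\end{Definition}

This agrees with \cite{AAMP,MM}. For $k\leq3$ the two notions coincide. The catalecticant equations of \cite{Fer} are determinantal with $d=e$.

\section{Description of the main results}\label{secMain}

The first result concerns arbitrary PDEs. Let $[a]\colon E\to\P S_d$ be a smooth factor of the symbol. Its \emph{sheet} $\V_a$ is the image of
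\[
\kappa_a\colon E\to\P C_d,\qquad \kappa_a(p)=[a(p),\,a(p)\ins p].
\]
For $d=1$, the characteristic hyperplanes belonging to $a$ are the hyperplanes of $L_p$ through the line $\kappa_a(p)$. If moreover $n=2$, the sheet is a piece of $\V^E$.

\begin{Theorem}\label{thLocal}
Let $E\subset S_k^*$ be a connected smooth hypersurface whose symbol is a product $ab$ of smooth factors of degrees $d,e\geq1$. The ranks of $\kappa_a$ and $\kappa_b$ are everywhere at least $N_e-1$ and $N_d-1$, and the following conditions are equivalent:
\begin{enumerate}
\item[$1)$] for some $D\subset C_d$, $E$ is open in $E_D^\reg$ and $\kappa_a(p)=L_p^d\cap D$;
\item[$2)$] $\V_a$ lies in a projective subspace of dimension $N_e-1$;
\item[$3)$] $\V_b$ lies in a projective subspace of dimension $N_d-1$.
\end{enumerate}
In this case $\V_a$ and $\V_b$ are open in $\P D$ and $\P D^\perp$. If $a$ and $b$ are coprime at every point, these conditions are also equivalent to:
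\begin{enumerate}
\item[$4)$] the ranks of $\kappa_a$ and $\kappa_b$ are everywhere equal to $N_e-1$ and $N_d-1$.
\end{enumerate}
\end{Theorem}

Theorem 3.4 of \cite{MM} corresponds to the equivalence of 1) and 2) for $(n,k,d)=(2,3,1)$.

Now let $E$ be a MAE. It is an irreducible variety (Lemma~\ref{lemIrr}), with function field $\K(E)$. An irreducible factor of $\sigma$ over $\K(E)$ is called \emph{moving} if it is not proportional to a form with constant coefficients. For $\K=\C$, the irreducible components of $\V^E$ correspond to the irreducible factors of $\sigma$ over $\C(E)$ (Lemma~\ref{lemComp}). We can therefore speak of moving components and of their multiplicities.

\begin{Theorem}\label{thComp}
Let $E$ be a non-linear MAE of any order, in any number of variables.
\begin{enumerate}
\item[$1)$] For $\K=\C$, the cone $\V^E$ has one or two moving components, counted with multiplicity. It has two if and only if $E$ is determinantal. In that case the sheet of each moving factor is a dense open subset of a projective subspace.
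\item[$2)$] For $\K=\R$ or $\C$, the equation $E$ is of Goursat type if and only if $\sigma$ has a moving linear factor over $\K(E)$.
\end{enumerate}
\end{Theorem}

The symbol may also be reducible at each point while monodromy permutes its factors. This happens for $n=2$, and such examples can be transported to more variables as follows. Let $g\neq0$ be a form, and let $h_1,\dots,h_m$ be algebraically independent forms of a common degree, with $\deg g+k'\deg h_1=k$. Consider the injection
\begin{equation}\label{eqSub}
\phi\colon S^{k'}\K^m\to S_k,\qquad \phi(f)=g\,f(h_1,\dots,h_m).
\end{equation}
If $F'=0$ is an equation of order $k'$ in $m$ variables, we say that $F'\circ\phi^*=0$ is obtained from it \emph{by substitution}. Each derivative $\partial^Iw$ in $F'$ is thus replaced by $g(\partial)h(\partial)^Iu$.

Let $\Ar$ be the Aronhold invariant. It is the quartic polynomial on ternary cubics whose complex zero set is the closure of the set of sums of three cubes \cite{Ott}. An \emph{Aronhold equation} is an equation $\Ar(p-p_0)=0$, with $n=k=3$ and $p_0$ fixed.

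\begin{Theorem}\label{thClass}
Let $E$ be a complex non-linear MAE with fixed factor $g$. The form $\sigma_p/g$ is reducible for all $p$ in a non-empty open subset of $E^\reg$ if and only if one of the following holds:
\begin{enumerate}
\item[$1)$] $E$ is determinantal;
\item[$2)$] $E$ is obtained by substitution from a MAE in two independent variables;
\item[$3)$] $E$ is obtained by substitution from an Aronhold equation.
\end{enumerate}
\end{Theorem}

In order three this has a real form.

\begin{Corollary}\label{corThird}
A real non-linear third-order MAE in $n$ variables has a reducible symbol at every regular point if and only if it is one of the following:
\begin{enumerate}
\item[$a)$] an equation of Goursat type;
\item[$b)$] a second-order MAE for a directional derivative of the unknown;
\item[$c)$] a MAE containing only the derivatives along two directions;
\item[$d)$] an Aronhold equation in the derivatives along three directions.
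\end{enumerate}
\end{Corollary}

It remains to count the subspaces which define a given Goursat-type equation. Let $D\subset\Ca$ have data $(A,B,c)$. If $B=gB_0$ with $g\in S_{k-2}$ and $B_0\subset V$, define $D^t\subset\Ca$ by the data
\begin{equation}\label{eqTransp}
(B_0,\ gA,\ c^t),\qquad c^t(b_0,ga)=c(a,gb_0).
\end{equation}
This transposes the matrix in \eqref{eqDet}, so $E_{D^t}=E_D$.

\begin{Theorem}\label{thUnique}
Let $E=E_D$ be of Goursat type over $\K$. Then $E$ has degree $r=\dim D-\dim D^v$, and the subspaces $D'\subset\Ca$ with $E_{D'}=E$ are the following.
\begin{enumerate}
\item[$1)$] If $r=1$, there is exactly one for each linear factor of $\sigma$ over $\K$, taken up to scale. So there are at most $k$.
\item[$2)$] If $r\geq2$, then $D'=D$, or else $B=gB_0$ as above and $D'=D^t$.
\end{enumerate}
\end{Theorem}

\subsection{Some examples}

\begin{Example}\label{exAr}
The Aronhold equation is a MAE. Indeed, the quartic $\Ar(\sum t_\mu\xi_\mu^3)$ vanishes when at most three of the $t_\mu$ are non-zero, so each of its monomials contains four distinct variables.

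Let $p=v_1^3+v_2^3+v_3^3$, where $v_1,v_2,v_3$ is a basis of $V^*$ with dual basis $a_1,a_2,a_3$. The symbol at $p$ annihilates the tangent vectors $v_i^2v_j$, so it is a multiple of $a_1a_2a_3$. The pairs $(p,\xi)$ with $\xi\in\langle v_1,v_2\rangle$ form an irreducible family, so the complex cone has one component, of multiplicity one. Moreover the symbols span all ternary cubics. Hence case 3) of Theorem~\ref{thClass} is not contained in the other two.
\end{Example}

\begin{Example}
The symbol of the associativity equation $p_{222}+p_{111}p_{122}-p_{112}^2=0$ is the generic monic cubic. This equation is therefore in case 2) of Theorem~\ref{thClass} and not in case 1). The equation
\[
(p_{1111}p_{2222}-p_{1112}p_{1222})+(p_{1112}p_{1222}-p_{1122}^2)=0
\]
is given by a 2-form, and is determinantal with $A=B=\langle\xi_1^2,\xi_2^2\rangle$. Its moving factor is quadratic, so it is not of Goursat type. Thus the spaces $C_d$ with $1<d<k-1$ are needed even for equations given by differential forms.
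\end{Example}

\begin{Example}
The non-linear equation $p_{111}p_{122}-p_{112}^2+1=0$ is defined by both of the distributions
\[
\langle D_1\pm\partial_{p_{12}},\ D_2\mp\partial_{p_{11}},\ \partial_{p_{22}}\rangle,
\]
where $D_1,D_2$ are the truncated total derivatives. Its cone therefore has two distinct linear components. Statement 2 of \cite[Theorem~3.5]{MM}, which excludes a second linear component, needs the exception described in Theorem~\ref{thUnique}.
\end{Example}

\begin{Example}
The Monge--Amp\`ere hypothesis is needed in Theorem~\ref{thComp}. The symbol of $p_{111}=p_{112}^2$ has the moving factor $\xi_1-2p_{112}\xi_2$, but the equation is not a MAE, and so is not of Goursat type.

Coprimality is needed in Theorem~\ref{thLocal}. For $n=k=2$, the tangent developable of the curve $(p_{11},p_{12},p_{22})=(t^3/3,t^2/2,t)$ has symbol $(\xi_1-t\xi_2)^2$ and satisfies 4). It is an irreducible quartic surface, whereas $\deg F_D\leq2$.
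\end{Example}

\subsection{Dependence on the base point}\label{secSmooth}
Suppose that in Theorem~\ref{thLocal} the equation and the factorisation depend smoothly on the point of $J^{k-1}$. Then $D$ is a smooth subbundle, since it is spanned by the values of $\kappa_a$ along $N_e$ local sections of $\mathcal E$.

Suppose instead only that a real $F$ has smooth coefficients and is a non-zero multiple of some $F_D$ on each fibre. One can choose $D$ as a semialgebraic function of the coefficients. It is analytic on each of finitely many locally closed strata, and the interiors of the preimages of these strata have dense union in the base. So $D$ can be chosen smoothly near every point of a dense open set.

\section{Vertical geometry of Monge--Amp\`ere equations}\label{secVert}

\subsection{Irreducibility and the components of the cone}
Let $P\neq0$ be a polynomial in $p\in S_k^*$, and possibly in other variables. Let $\deg_1P$ be the degree in $t$ of $P(p+t\zeta^k)$, where $\zeta$ is a new indeterminate. This degree is additive on products. It vanishes only if $P$ is independent of $p$, because the vectors $\zeta^k$ span $S_k^*$.

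\begin{Lemma}\label{lemIrr}
The polynomial $F$ of a MAE is irreducible over $\C$, and $E^\reg\neq\varnothing$. Every non-empty open subset of $E^\reg$ is Zariski dense in the complex hypersurface $F=0$.
\end{Lemma}

\begin{proof}
Irreducibility follows from $\deg_1F=1$. If $\sigma_p(\xi)\neq0$, then by \eqref{eqMA} the line $p+\K\xi^k$ meets $E$ at a regular point. The last assertion follows by dimension.
\end{proof}

\begin{Lemma}\label{lemComp}
For a complex MAE, the irreducible components of $\V^E$ are in bijection with the distinct irreducible factors of $\sigma$ over $\C(E)$.
\end{Lemma}

\begin{proof}
The hypersurface $X=\{\sigma_p(\xi)=0\}$ of $E^\reg\times\P V^*$ contains no fibre over $E^\reg$. So all its components dominate $E$, and they correspond to the irreducible factors of $\sigma$. The map $(p,[\xi])\mapsto H_{p,\xi}$ makes $S_k^*\times\P V^*$ a bundle of affine lines. The set $\{F(p)=\sigma_p(\xi)=0\}$ is a union of fibres, and $X$ is open in it. Hence $X\to\V^E$ is open and surjective with irreducible fibres, and it induces a bijection of components.
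\end{proof}

\subsection{Substitutions}

\begin{Lemma}\label{lemSub}
Let $\phi$ be as in \eqref{eqSub}. The polynomial $F=F'\circ\phi^*$ defines a MAE if and only if $F'$ does, and $\sigma_p=\phi(\sigma'_{\phi^*p})$. A MAE has this form as soon as its symbols lie in the image of $\phi$ on a non-empty open subset of $E^\reg$.
\end{Lemma}

\begin{proof}
The map $\phi^*$ is surjective, $\phi^*(\xi^k)=g(\xi)h(\xi)^{k'}$, and the vectors $h(\xi)$ with $g(\xi)\neq0$ are Zariski dense. This gives the first assertion. For the second, let $w\in\ker\phi^*$. The derivative of $F$ along $w$ vanishes on the given open set. By Lemma~\ref{lemIrr} it is divisible by $F$, and having lower degree it is zero.
\end{proof}

Take for $g$ the fixed factor and for $h_1,\dots,h_n$ the coordinates. We obtain
\begin{equation}\label{eqRed}
F(p)=F'(g\ins p),
\end{equation}
where $E'=\{F'=0\}$ is a MAE with fixed factor $1$. If $E$ is non-linear, then $E'$ has order at least two, since in lower order \eqref{eqMA} makes $F'$ affine. The extension $\K(E)/\K(E')$ is purely transcendental, so $E$ and $E'$ have the same moving factors. If $E'$ is determinantal with data $(A,B,c)$, then so is $E$, with $B$ replaced by $gB$.

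\subsection{The symbol of a determinantal equation}
For $D\subset C_d$ as in Section~\ref{secPrel}, put
\[
I=\{(p,[a])\in S_k^*\times\P A\mid (a,a\ins p)\in D\}.
\]
Since $p\mapsto a\ins p$ is surjective, $I$ is an affine bundle over $\P D\setminus\P D^v$. It is also an affine bundle over $\P A$, with fibres of codimension $r$ in $S_k^*$. So $I$ is smooth and irreducible of dimension $N_k-1$, and it projects onto $E_D$.

\begin{Lemma}\label{lemDet}
The polynomial $F_D$ defines a MAE of degree $r$, with the following properties.
\begin{enumerate}
\item[$1.$] $E_D^\reg$ consists of the points where $\dim(L_p^d\cap D)=1$. There $\sigma_p$ is proportional to $ab$, where $(a,a\ins p)$ and $(b,b\ins p)$ span $L^d_p\cap D$ and $L^e_p\cap D^\perp$.
\item[$2.$] The maps $\kappa_a\colon E_D^\reg\to\P D$ and $\kappa_b\colon E_D^\reg\to\P D^\perp$ are submersions with dense images.
\item[$3.$] Let $g_A$, $g_B$ be the greatest common divisors of $A$, $B$. If $r\geq2$, then $a/g_A$ and $b/g_B$ are irreducible over $\K(E_D)$ and moving.
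\end{enumerate}
\end{Lemma}

\begin{proof}
The image of $I$ is non-empty and is not all of $S_k^*$, so $F_D$ is not constant. Taking $c=0$ shows that its part of degree $r$ is non-zero. Adding $t\xi^k$ to $p$ adds $t\,(a_\mu(\xi)b_\nu(\xi))$ to the matrix in \eqref{eqDet}, which gives \eqref{eqMA}. The derivative of a determinant is given by the adjugate matrix. Hence $\sigma_p(\xi)$ is zero if the corank is at least two, and is a non-zero multiple of $a(\xi)b(\xi)$ if the corank is one. This proves 1.

It also identifies $E_D^\reg$ with a non-empty Zariski open subset of $I$. This proves 2 for $a$, and $b$ is treated in the same way.

Finally, $\K(E_D)=\K(I)$ is purely transcendental over $\K(\P A)=\K(t_2,\dots,t_r)$, and we may take $a=a_1+t_2a_2+\dots+t_ra_r$. The polynomial $a/g_A$ has degree one in the $t_\mu$, with coprime and linearly independent coefficients. So it is moving, and it is irreducible by Gauss' lemma.
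\end{proof}

\section{Interaction of the characteristics}\label{secInter}

In this section $E$ is a complex non-linear MAE with fixed factor $1$. Put
\[
\delta_p(\xi,\eta)=\partial_\xi\partial_\eta F(p),\qquad \tau_p(\xi,\eta,\zeta)=\partial_\xi\partial_\eta\partial_\zeta F(p).
\]
Both are symmetric. Along $p_t=p+t\xi^k$, the condition $\partial_\xi^2F=0$ gives
\begin{equation}\label{eqLine}
\sigma_{p_t}=\sigma_p+t\delta_p(\xi,\cdot),\qquad
\delta_{p_t}=\delta_p+t\tau_p(\xi,\cdot,\cdot),\qquad
\delta_{p_t}(\xi,\cdot)=\delta_p(\xi,\cdot).
\end{equation}

Factor $\sigma$ over the algebraic closure of $\C(E)$ and choose a branch near a general point. On a connected open set $U\subset E^\reg$ we get
\begin{equation}\label{eqFact}
\sigma=a_1^{m_1}\cdots a_s^{m_s},
\end{equation}
with holomorphic $a_i$ whose values are irreducible and pairwise non-proportional. No $[a_i]$ is constant, since a constant one would divide the fixed factor by Lemma~\ref{lemIrr}. We shall shrink $U$ when needed.

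\subsection{The interaction graph of a square-free symbol}
Assume that $s\geq2$ and that all $m_i=1$. For $p\in U$, let $Z_i(p)\subset V^*$ be the set where $a_i(p)$ vanishes and the other factors do not. It is irreducible, and dense in $\{a_i(p)=0\}$. If $\xi\in Z_i(p)$, then $p_t=p+t\xi^k$ lies in $E$ and $\sigma_{p_t}(\xi)=0$. Hence $\xi\in Z_i(p_t)$ for small $t$.

Write $i\sim l$ if $\delta_p$ does not vanish identically on $Z_i(p)\times Z_l(p)$; for now $i=l$ is allowed. This is an open condition on $p$, because zeros of complex polynomials persist under perturbation. After shrinking $U$, the symmetric relation $\sim$ does not depend on $p$. Put $N(i)=\{l\mid l\sim i\}$.

For $\xi\in Z_i(p)$ consider the rational function
\begin{equation}\label{eqRho}
\rho_{p,\xi}:=\frac{\delta_p(\xi,\cdot)}{\sigma_p}=\sum_{l=1}^s\frac{\partial_\xi a_l}{a_l}
\end{equation}
on $\P V^*$. The form $\delta_p(\xi,\cdot)$ vanishes on $Z_l(p)$ if and only if $\partial_\xi a_l\in\C a_l$, that is, if and only if $\rho_{p,\xi}$ has no pole along $Z_l(p)$. This has three consequences.
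\begin{itemize}
\item If $l\notin N(i)$, then $[a_l(p_t)]$ is constant for small $t$.
\item For $\xi$ in a dense open subset of $Z_i(p)$, we have $\partial_\xi a_l\notin\C a_l$ for all $l\in N(i)$. We call such $\xi$ \emph{general}.
\item Each $N(l)$ is non-empty. Otherwise $[a_l]$ would be constant, since by \eqref{eqNull} the vectors $\xi^k$ with $\xi\in\bigcup_i Z_i(p)$ span $T_pE$.
\end{itemize}

\begin{Lemma}\label{lemKey}
If $i\not\sim j$, then $N(i)=N(j)$.
\end{Lemma}

\begin{proof}
Otherwise, exchanging $i$ and $j$ if necessary, there is $l\sim i$ such that $j$ is adjacent to neither $i$ nor $l$. Take any $p\in U$, $\zeta\in Z_j(p)$, $\xi\in Z_i(p)$ and $\eta\in Z_l(p)$ with $\delta_p(\xi,\eta)\neq0$. By \eqref{eqRho}, $\rho_{p,\zeta}$ is regular at $\xi$ and at $\eta$.

Let $p_t=p+t\xi^k$. Since $j\not\sim i$, we have $\zeta\in Z_j(p_t)$ for small $t$. For $x\in V^*$ near $\eta$, put
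\[
t(x)=-\sigma_p(x)/\delta_p(\xi,x).
\]
This number is small and $\sigma_{p_{t(x)}}(x)=0$, so $x\in Z_l(p_{t(x)})$. Since $j\not\sim l$, it follows that $\delta_{p_{t(x)}}(\zeta,x)=0$. By \eqref{eqLine} this says that $\sigma_p(x)\tau_p(\xi,\zeta,x)=\delta_p(\xi,x)\delta_p(\zeta,x)$ for $x$ near $\eta$. Therefore
\begin{equation}\label{eqTau}
\tau_p(\xi,\zeta,\cdot)=\delta_p(\xi,\cdot)\,\rho_{p,\zeta}.
\end{equation}
The assumptions are symmetric in $(i,\xi)$ and $(l,\eta)$, so \eqref{eqTau} also holds with $\eta$ in place of $\xi$. Evaluate the first identity at $\eta$ and the second at $\xi$. The symmetry of $\tau$ and $\delta$ gives
\begin{equation}\label{eqEq}
\rho_{p,\zeta}(\eta)=\rho_{p,\zeta}(\xi).
\end{equation}
By \eqref{eqLine} and \eqref{eqTau} we also have $\rho_{p_t,\zeta}=\rho_{p,\zeta}$. Now apply \eqref{eqEq} at the point $p_{t(x)}$, with $x$ in place of $\eta$. We find $\rho_{p,\zeta}(x)=\rho_{p,\zeta}(\xi)$ for all $x$ near $\eta$, so $\rho_{p,\zeta}$ is constant. For general $\zeta$ this contradicts $N(j)\neq\varnothing$.
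\end{proof}

We shall use the Bertini--Krull theorem in the following form (see \cite[Theorem~2.2]{Bod}; for $n=2$ it is trivial). Every non-constant rational function on $\P V^*$ is a rational function of some $h_1/h_2$, where $h_1,h_2$ are coprime forms of equal degree and all but finitely many members of the pencil $\P\langle h_1,h_2\rangle$ are irreducible.

\begin{Lemma}\label{lemPencil}
For general $\xi\in Z_i(p)$, there is a two-dimensional space of forms containing $a_l(p+t\xi^k)$ for all $l\in N(i)$ and all small $t$.
\end{Lemma}

\begin{proof}
Write $\rho_{p,\xi}=\nu(h_1,h_2)/\mu(h_1,h_2)$, with $h_1,h_2$ as above and $\mu,\nu$ coprime binary forms. This fraction is in lowest terms, so $\mu(h_1,h_2)$ is proportional to $\prod_{l\in N(i)}a_l(p)$. We have $\sigma_{p_t}=\sigma_p(1+t\rho_{p,\xi})$, and the factors outside $N(i)$ do not move. Hence $\prod_{l\in N(i)}a_l(p_t)$ is proportional to $(\mu+t\nu)(h_1,h_2)$.

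A given linear form divides $\mu+t\nu$ for at most one $t$. So for all but finitely many $t$ this is a product of irreducible members of the pencil. Unique factorisation gives $a_l(p_t)\in\langle h_1,h_2\rangle$ for these $t$, and continuity does the rest.
\end{proof}

\begin{Corollary}\label{corGraph}
The relation $\not\sim$ is an equivalence relation with at least two classes.
\end{Corollary}

\begin{proof}
Suppose that $i\sim i$. By Lemma~\ref{lemKey}, $i$ is then adjacent to every vertex. For general $\xi\in Z_i(p)$, the forms $a_i(p_t)$ span the space of Lemma~\ref{lemPencil}, and they all vanish at $\xi$. So every $a_l(p)$ vanishes at $\xi$, which contradicts $s\geq2$ and the definition of $Z_i(p)$. Thus $\not\sim$ is reflexive. It is transitive by Lemma~\ref{lemKey}, and there are at least two classes because $N(i)\neq\varnothing$.
\end{proof}

\subsection{Graphs with at least three classes}

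\begin{Proposition}\label{propThree}
If there are at least three classes, then $\sigma$ is irreducible over $\C(E)$, and $E$ is in case $2)$ or $3)$ of Theorem~{\rm\ref{thClass}}.
\end{Proposition}

\begin{proof}
Any two vertices now have a common neighbour, and $|N(i)|\geq2$ for all $i$.

\emph{Irreducibility.} Let $\sigma=\sigma'\sigma''$ over $\C(E)$, with $a_j$ dividing $\sigma'$ and $a_l$ dividing $\sigma''$. Choose a common neighbour $i$ of $j$ and $l$, a point $p\in U$ where $\sigma'$ and $\sigma''$ are regular, and a general $\xi\in Z_i(p)$. Restriction to the line $p_t$ factors $\sigma_p+t\delta_p(\xi,\cdot)$ over $\C(t)$ into two forms, neither proportional to a constant one. This contradicts Gauss' lemma, since the product has degree one in $t$.

\emph{The span of the factors.} By Lemma~\ref{lemPencil}, each $P_i=\langle a_l(p)\mid l\in N(i)\rangle$ is two-dimensional. In particular all the factors have the same degree. Let $W=\langle a_1(p),\dots,a_s(p)\rangle$, and shrink $U$ so that $\dim W$ is constant. For general $\xi\in Z_i(p)$,
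\begin{equation}\label{eqMove}
\partial_\xi a_l\in P_i\setminus\C a_l\quad\text{if } l\sim i,\qquad \partial_\xi a_l\in\C a_l\quad\text{if } l\not\sim i.
\end{equation}
These vectors $\xi^k$ span $T_pE$. So every $da_l$ takes values in $W$, and $W$ does not depend on $p$. If $\dim W=2$, Lemma~\ref{lemSub} gives case 2).

Let $\dim W\geq3$. For $i\sim j$ we have $P_i+P_j=W$, so $P_i\neq P_j$ and $i,j$ have at most one common neighbour. Hence there are three classes of one element each, and $a_1,a_2,a_3$ is a basis of $W$.

These three forms are algebraically independent. Otherwise $f(a_1,a_2,a_3)=0$ for a ternary form $f$ not divisible by the first variable. Then the irreducible form $a_1$ divides $f(0,a_2,a_3)$, and so divides a non-zero linear combination of $a_2$ and $a_3$. This contradicts linear independence.

By Lemma~\ref{lemSub}, $E$ is obtained by substitution from a MAE with $n=k=3$, whose symbol is a product of three independent linear forms. Its graph is again a triangle, because $\delta_p(\xi,\eta)=\delta'_{\phi^*p}(h(\xi),h(\eta))$. We may therefore assume that $n=k=3$.

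\emph{The triangle.} Let $v_1,v_2,v_3$ be the frame of $V^*$ dual to $a_1,a_2,a_3$, and identify $S_3^*$ with $S^3V^*$. The space $T_pE$ is spanned by the cubic monomials in the $v_i$ other than $v_1v_2v_3$. On $U$ we can write
\[
dp=\sum_i\theta_i\,v_i^3+3\sum_{i\neq j}\theta_{ij}\,v_i^2v_j,\qquad
dv_i=\sum_j\omega_{ij}v_j,\qquad da_j=-\sum_i\omega_{ij}a_i,
\]
where the nine forms $\theta_i,\theta_{ij}$ are a coframe.

Let $\{i,j,l\}=\{1,2,3\}$. By \eqref{eqMove}, $\omega_{ij}(\xi^3)$ vanishes for $\xi\in Z_i\cup Z_j$, and does not vanish for general $\xi\in Z_l$. So $\omega_{ij}$ annihilates $S^3\langle v_j,v_l\rangle+S^3\langle v_i,v_l\rangle$, and
\[
\omega_{ij}=\gamma_{ij}\theta_{ij}+\varepsilon_{ij}\theta_{ji}\neq0.
\]
The coefficient of $v_1v_2v_3$ in $d(dp)=0$ gives
\[
0=\sum_{(i,j,l)}\theta_{ij}\wedge\omega_{il}
=\sum_{(i,j,l)}\big(\gamma_{il}\,\theta_{ij}\wedge\theta_{il}+\varepsilon_{il}\,\theta_{ij}\wedge\theta_{li}\big),
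\]
with sums over the six permutations. Hence $\varepsilon_{il}=0$ and $\gamma_{ij}=\gamma_{il}=:\gamma_i$, with $\gamma_i$ nowhere zero.

Put $p_0=p-\sum_i\gamma_i^{-1}v_i^3$. The terms $v_i^2v_j$ with $j\neq i$ cancel in its differential, so $dp_0=\sum_i\psi_iv_i^3$ for some 1-forms $\psi_i$. The coefficient of $v_i^2v_j$ in $d(dp_0)=0$ gives $\psi_i\wedge\theta_{ij}=0$ for both $j\neq i$. Therefore $\psi_i=0$ and $p_0$ is constant. So $p-p_0$ is a sum of three cubes for all $p\in U$, and $E=\{\Ar(p-p_0)=0\}$ by Lemma~\ref{lemIrr}.
\end{proof}

\subsection{Multiple factors}
The next proof follows the approach of \cite{KPV} and \cite[Theorem~6.1]{AV1}. Identity \eqref{eqFay} is the analogue of condition (b) of \cite[Theorem~3.1]{AV2}. The additional point is that a single multiple factor of the symbol makes the whole Rayleigh difference a square.

\begin{Proposition}\label{propMult}
If some $m_i$ in \eqref{eqFact} is greater than one, then $E$ is determinantal.
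\end{Proposition}

\begin{proof}
Write $\sigma=a^2b$ on $U$, with $a=a_i$. On $S_k^*\times V^*\times V^*$ consider the non-zero polynomial
\[
\Delta(p;\xi,\eta)=\sigma_p(\xi)\sigma_p(\eta)-F(p)\delta_p(\xi,\eta).
\]
It is invariant under translation of $p$ along $\xi^k$ and along $\eta^k$, and $\deg_1\Delta\leq2$.

Let $p\in U$ and $a(p)(\xi)=0$. The function $\partial_\xi F|_U=a(\xi)^2b(\xi)$ has zero differential at $p$, so $d_p(\partial_\xi F)=\lambda\,d_pF$ for some $\lambda$. In particular $\delta_p(\xi,\eta)=\lambda\sigma_p(\eta)$. Hence, for all $\eta$,
\[
\Delta=0,\qquad d_p\Delta=\sigma_p(\eta)\,d_p(\partial_\xi F)-\delta_p(\xi,\eta)\,d_pF=0.
\]
Since $a$ is irreducible and $[a]$ is not constant, there is a pair $(p_1,\xi_1)$ such that the function $a(\cdot)(\xi_1)$ on $U$ vanishes at $p_1$ with non-zero differential. Choose $\eta_1$ with $\sigma_{p_1}(\eta_1)\neq0$, so that $\eta_1^k$ is transverse to $E$. Fix $(\xi,\eta)$ near $(\xi_1,\eta_1)$. The points $p+t\eta^k$, with $p\in U$ near $p_1$ and $a(p)(\xi)=0$, fill a piece of hypersurface in $S_k^*$. Along it $\Delta(\cdot\,;\xi,\eta)$ vanishes to second order.

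So $\Delta$ is not square-free as a polynomial in $p$ over $\C(\xi,\eta)$. It is therefore divisible by $G^2$ for a polynomial $G(p;\xi,\eta)$ which depends on $p$. Since $\deg_1\Delta\leq2$, we get $\deg_1G=1$, and $\Delta/G^2$ depends only on $(\xi,\eta)$. This quotient divides $\sigma_p(\xi)\sigma_p(\eta)$ for every $p\in E$. As the fixed factor is $1$, it is constant. We may thus assume that
\[
\Delta=G^2.
\]
Then $G$ has bidegree $(k/2,k/2)$ in $(\xi,\eta)$, and it is invariant under translation along $\xi^k$ and $\eta^k$. We omit $p$ from the notation. Since $G(\xi,\xi)^2=\sigma(\xi)^2$, we can choose the sign so that $G(\xi,\xi)=\sigma(\xi)$. Since $\Delta$ is symmetric and $G$ is non-zero on the diagonal, $G$ is symmetric.

We claim that
\begin{equation}\label{eqFay}
F\,\partial_\zeta G(\xi,\eta)-G(\xi,\eta)\,\partial_\zeta F+G(\xi,\zeta)G(\zeta,\eta)=0.
\end{equation}
At a point of $E^\reg$, the polynomials $G(\xi,\zeta)G(\zeta,\eta)$ and $G(\xi,\eta)\sigma(\zeta)$ have the same square. They agree, and are non-zero, on $\xi=\eta=\zeta$. So they are equal, and \eqref{eqFay} holds on $E$. The left-hand side of \eqref{eqFay} is killed by $\partial_\zeta$, and a general line $p+\C\zeta^k$ meets $E$. This proves the claim.

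Choose a basis $f_\mu$ of $S_{k/2}$ and define symmetric matrices $Q(p)$ and $H(p)$ by
\[
G(\xi,\eta)/F=\sum Q_{\mu\nu}f_\mu(\xi)f_\nu(\eta),\qquad H_{\mu\nu}=\langle p,f_\mu f_\nu\rangle.
\]
Since the $\zeta^k$ span $S_k^*$, identity \eqref{eqFay} and the relation $G(\zeta,\zeta)=\partial_\zeta F$ become
\[
dQ=-Q\,dH\,Q,\qquad dF/F=\tr(Q\,dH).
\]
Fix $p_0\notin E$, and put $Q_0=Q(p_0)$ and $T(p)=1+Q_0H(p-p_0)$. The matrix $T^{-1}Q_0$ solves the first equation and equals $Q_0$ at $p_0$, so $Q=T^{-1}Q_0$. The second equation then gives $F=F(p_0)\det T$. We may choose the basis so that $Q_0$ is diagonal, with $r$ ones followed by zeros. Then $\det T$ has the form \eqref{eqDet}, with $A=B=\langle f_1,\dots,f_r\rangle$.
\end{proof}

\section{Proof of the main results}\label{secProof}

\subsection{Proof of Theorem \ref{thLocal}}
We have $K_a\subset T_pE$, because $a$ divides $\sigma$. Let $w\in T_pE$, and let $\dot a$ be the derivative of $a$ along $w$. The derivative of $(a,a\ins p)$ is $(\dot a,\dot a\ins p+a\ins w)$. Hence
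\begin{equation}\label{eqKer}
\ker d\kappa_a=\{w\in K_a\mid \dot a\in\K a\}.
\end{equation}
Since $\dim K_a=N_k-N_e$, the rank of $\kappa_a$ is at least $N_e-1$, with equality exactly when $\ker d\kappa_a=K_a$. The same holds for $b$.

By Lemma~\ref{lemDet}, condition 1) is symmetric in $(a,D)$ and $(b,D^\perp)$. It implies 2), 3), 4) and the openness of the sheets.

Assume 2), with $\V_a\subset\P D$. Then $p\mapsto(p,[a(p)])$ is an immersion of $E$ into the manifold $I$ of the same dimension, so its image is open. This image meets the fibre $\P(L^d_p\cap D)$ of $I$ over $p\in E$ in a single point. A projective space with an isolated point is a point. So $p\in E_D^\reg$, and 1) follows. By symmetry, 3) also implies 1).

Assume 4), with $a$ and $b$ coprime. The fibres of $\kappa_a$ and $\kappa_b$ form two foliations of $E$, with tangent spaces $K_a$ and $K_b$. They are transverse, because
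\[
K_a+K_b=\Ann(aS_e\cap bS_d)=\Ann(ab)=T_pE.
\]
So each point has a neighbourhood $U$ such that, for all $p,q\in U$, the $\kappa_a$-fibre through $p$ meets the $\kappa_b$-fibre through $q$ at some point $z$. Then $\kappa_a(p)\subset L^d_z$ and $\kappa_b(q)\subset L^e_z$, whence
\[
\Omega\big(\kappa_a(p),\kappa_b(q)\big)=0\qquad\text{for all }p,q\in U.
\]
The linear spans of $\kappa_a(U)$ and $\kappa_b(U)$ are thus orthogonal. Their dimensions are at least $N_e$ and $N_d$, by the rank bounds. Since $\Omega$ is perfect and $\dim C_d=N_d+N_e$, these are their exact dimensions. The image of any non-empty open subset of $U$ has the same span, again by the rank bound. As $E$ is connected, 2) follows. \qed

\subsection{Proof of Theorems \ref{thComp} and \ref{thClass}}
Let $\K=\C$, and assume first that the fixed factor is $1$. Suppose that $\sigma_p$ is reducible on a non-empty open subset of $E^\reg$. Reducibility is a Zariski closed condition, so \eqref{eqFact} has at least two factors, counted with multiplicity. By Corollary~\ref{corGraph} there are three possibilities.
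\begin{itemize}
\item Some factor is multiple. Then $E$ is determinantal by Proposition~\ref{propMult}.
\item The symbol is square-free and the graph has two classes. Let $a$ and $b$ be the products of the factors in the two classes. By \eqref{eqNull}, $K_a$ is spanned by the $\xi^k$ with $\xi\in Z_i(p)$ and $i$ in the first class. Along these vectors $[a]$ has zero derivative. So $\ker d\kappa_a=K_a$ by \eqref{eqKer}, and likewise for $b$. Theorem~\ref{thLocal} gives $U\subset E_D$, and $E=E_D$ by irreducibility.
\item The symbol is square-free and there are at least three classes. Then Proposition~\ref{propThree} applies.
\end{itemize}
Together with the reduction \eqref{eqRed}, this proves the necessity in Theorem~\ref{thClass} for any fixed factor.

Conversely, in each case of Theorem~\ref{thClass} the symbol is locally a product with at least two factors that are not constant up to scale. This follows from Lemma~\ref{lemDet} in case 1), from \eqref{eqRed} applied to the two-variable equation in case 2), and from Example~\ref{exAr} in case 3). At a general point each of these two factors has an irreducible divisor prime to $g$. So $\sigma_p/g$ is reducible, and Theorem~\ref{thClass} is proved.

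By \eqref{eqRed}, a non-linear MAE has at least one moving factor. If it has more, the third possibility above is excluded for $E'$ by Proposition~\ref{propThree}, so $E$ is determinantal. By Lemma~\ref{lemDet}, a non-linear determinantal equation has exactly two moving factors, $a/g_A$ and $b/g_B$. Replacing $(A,B)$ by $(A/g_A,\,g_AB)$ does not change the matrix in \eqref{eqDet}. After this replacement the sheet of $a/g_A$ is dense and open in $\P D$. The same applies to $b/g_B$. With Lemma~\ref{lemComp}, this proves statement 1) of Theorem~\ref{thComp}.

For statement 2), a non-linear Goursat-type equation has a moving linear factor by Lemma~\ref{lemDet}. Conversely, let $v$ be such a factor over $\K(E)$. Since $\deg(\sigma/g)\geq2$, there is a second moving factor. By what was just proved, the complex equation is $E_D$, where $D$ lies in the complex Cartan plane and is spanned by the vectors $(v(p),v(p)\ins p)$. If $\K=\R$, real points $p$ suffice to span $D$, by Lemma~\ref{lemIrr}. So $D$ is real. \qed

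\subsection{Proof of Corollary \ref{corThird}}
The four kinds of equation have reducible symbols. Conversely, the fixed factor is real. If it is not $1$, it is linear, and \eqref{eqRed} gives $b)$. Otherwise apply Theorem~\ref{thClass} to the complexified equation.

In case 1) the moving factors have degrees $1$ and $2$. The linear one is then invariant under conjugation, and Theorem~\ref{thComp} gives $a)$.

In cases 2) and 3) we have $k'\deg h_1=3$ and $k'\geq2$, so the $h_\mu$ are linear. Their span is the smallest subspace $W$ such that $S^3W$ contains all the symbols. It is therefore real, and we may take the $h_\mu$ real. In case 2) this gives $c)$. In case 3), $F'$ is a real multiple of $\Ar(p-p_0)$. Its cubic part is real, so the derivative of $\Ar$ along $\operatorname{Im}p_0$ vanishes. The symbols of $\Ar$ span all ternary cubics, so $p_0$ is real. This gives $d)$. \qed

\subsection{Proof of Theorem \ref{thUnique}}
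The degree is given by Lemma~\ref{lemDet}. If $E_{D'}=E$, then $F_{D'}$ is proportional to $F_D$ by Lemma~\ref{lemIrr}, so $D'$ has the same $r$. By Lemma~\ref{lemDet}, $D'$ is the span of the sheet of a linear factor of $\sigma$ over $\K(E)$. In particular it is determined by this factor.

If $r=1$, then $E=\{\langle p,\sigma\rangle=c_0\}$ with $\sigma$ constant. Each factorisation $\sigma=vb$ with $v$ linear gives the data $(\langle v\rangle,\langle b\rangle,c)$, where $c(v,b)=c_0$. This proves 1).

If $r\geq2$, the factor is moving, so it is $a$ or $b/g_B$. In the first case $D'=D$. The second requires $\deg g_B=k-2$, that is, $B=g_BB_0$ with $B_0\subset V$. Then $b/g_B$ is the factor attached to $D^t$, and $D'=D^t$. \qed

\section{Intermediate integrals of Goursat-type equations}\label{secInt}

Let $f$ be a function on $J^{k-1}$ with nowhere vanishing vertical differential. At each point, $df|_\Ca=\Omega(\cdot,(q,\beta))$ for some $(q,\beta)\in C_{k-1}$ with $q\neq0$. The integral elements tangent to the level set of $f$ form the affine space
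\[
\Lambda=\{p\in S_k^*\mid q\ins p=\beta\}.
\]
The function $f$ is an \emph{intermediate integral} if $\Lambda\subset E$ over every point. The following pointwise criterion extends those of \cite{AAMP} and \cite[Section~7]{MM} to all $n$ and $k$.

\begin{Proposition}
Let $E=E_D$ be of Goursat type. Then $\Lambda\subset E$ if and only if $df$ vanishes on one of the subspaces $D'$ listed in Theorem~{\rm\ref{thUnique}}.
\end{Proposition}

\begin{proof}
If $(q,\beta)\in D'^\perp$, then $L_p^{k-1}\cap D'^\perp\neq0$ for every $p\in\Lambda$, so $\Lambda\subset E$.

Conversely, let $\Lambda\subset E$ and $(q,\beta)\notin D^\perp$. Then $\Lambda$ is the union, over $[v]\in\P A$, of the affine spaces
\[
\Lambda_v=\{p\in\Lambda\mid \langle p,vb\rangle=c(v,b)\ \text{for all }b\in B\}.
\]
Each is empty or has codimension $r-\dim(vB\cap qV)$ in $\Lambda$.

Consider the $v$ which do not divide $q$. For them $vB\cap qV\subset\langle vq\rangle$. If $q\notin B$, the codimension is $r$, and $[v]$ depends on $r-1$ parameters. If $q\in B$, the codimension is $r-1$, but $\Lambda_v\neq\varnothing$ requires the non-trivial linear condition $\langle\beta,v\rangle=c(v,q)$. In both cases these $\Lambda_v$ cover a set of dimension less than $\dim\Lambda$.

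Only finitely many $[v]$ divide $q$. Hence $\Lambda=\Lambda_v$ for some $v\in A$ with $q=gv$. Then $vB\subset qV$, so $B=gB_0$ with $B_0\subset V$. For $b_0\in B_0$ and $p\in\Lambda$ we get
\[
c(v,gb_0)=\langle p,qb_0\rangle=\langle\beta,b_0\rangle.
\]
By \eqref{eqTransp}, this says that $(q,\beta)\in(D^t)^\perp$.
\end{proof}

\end{document}
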